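# The optimal rate of strong approximation of Langevin dynamics with specular reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,V)$ solve the kinetic Langevin equation in a bounded $C^3$ domain of $\mathbb R^d$, $d\ge2$, with Lipschitz drift, additive noise and specular reflection. Let $e_n$ be the smallest mean error with which $X_T$ can be computed from $n$ adaptively chosen values of the Brownian motion. When the boundary is positively curved, we prove that $-\log e_n$ has exact order $(\log\log n)^{2/3}$ and that an Euler scheme attains this order. In every domain, the order lies between $(\log\log n)^{2/3}$ and $(\log\log n)^{4/5}$. Hence $e_n$ tends to zero more slowly than every power of $1/\log n$.

**Keywords:** Langevin dynamics, specular reflection, strong approximation, lower error bound, number of collisions.

**AMS classification:** 60H35; 65C30, 60H10.

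## 1. Introduction

This paper asks how accurately a Langevin particle that bounces elastically in a container can be computed from finitely many values of its driving noise. Bossy and Jabir [2] established the well-posedness of this model in smooth domains.

We determine the order of the logarithm of the best possible error in positively curved domains, and bound it on both sides in all bounded smooth domains. We also obtain two-sided bounds for the tail of the number of collisions.

The numerical literature on this model concerns weak approximation. Bossy, Jabir and Maftei [3] prove weak order one in a half-space. Leimkuhler, Sharma and Tretyakov [12] prove weak order one in bounded domains, under regularity assumptions on the Kolmogorov equation, and propose second-order splitting schemes. We know of no earlier strong convergence rate or lower error bound for the model.

For equations without a boundary, Hairer, Hutzenthaler and Jentzen [7] showed that the Euler scheme may converge at no polynomial rate. Jentzen, Müller-Gronbach and Yaroslavtseva [10] extended this to all methods with fixed evaluation times, and Yaroslavtseva [14] to adaptive methods. See [5, 15] for low dimensions. These equations were constructed for the purpose. Hefter and Jentzen [8] looked for slow convergence in applied models and found it for Cox–Ingersoll–Ross processes, where the rate is polynomial with a small exponent. Here the rate is not even a power of the logarithm, already for a particle in a disc with no drift.

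The model is used in molecular dynamics and for sampling under constraints [12]. Strong rates matter in such applications because they underlie the usual analysis of multilevel Monte Carlo methods [6].

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with $C^3$ boundary and inward unit normal $\nu$. Let $b:\mathbb R^{2d}\to\mathbb R^d$ be Lipschitz, and let $W$ be a $d$-dimensional Brownian motion with filtration $(\mathcal F_t)$. Given $z_0=(x_0,v_0)\in D\times\mathbb R^d$, the process $Z=(X,V)$ takes values in $\overline D\times\mathbb R^d$ and solves

$$
\begin{aligned}
X_t&=x_0+\int_0^tV_s\,ds,\\
V_t&=v_0+\int_0^tb(Z_s)\,ds+W_t-2\sum_{s\le t,\ X_s\in\partial D}\big(V_{s-}\cdot\nu(X_s)\big)\nu(X_s).
\end{aligned}\tag{1.1}
$$

Any positive noise intensity reduces to this case by a dilation.

Section 2 states the results. Section 3 proves the upper bounds and Section 4 the lower bounds. Two tools are proved in the Appendix.

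## 2. Main results and notation

### 2.1 Notation

Fix $T>0$. Positive constants $c,C$ depend only on $D,b,T,z_0$ and may change from line to line. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $L_n=\log\log n$. We fix $\alpha=2/5$ and denote by $\|\cdot\|_\alpha$ the $\alpha$-Hölder seminorm on $[0,T+1]$.

Choose a small $r_0>0$ and $\rho\in C_b^3(\mathbb R^d)$ with $|\nabla\rho|\le1$, such that $\rho$ is the signed distance to $\partial D$ within distance $r_0$ of $\partial D$, and $\rho>r_0$ on the rest of $D$. The set $\{x\in\overline D:\rho(x)\le r_0\}$ is the *collar*. Extend $\nu$ by $\nu=\nabla\rho$. In the collar, $|\nu|=1$ and $D^2\rho\,\nu=0$. Put $Q(x,v)=-v\cdot D^2\rho(x)v$ and

$$
Y_t=\rho(X_t),\quad U_t=\nu(X_t)\cdot V_t,\quad Q_t=Q(Z_t),\quad r_t=Y_t^{1/3}+|U_t|,\quad B_t=\int_0^t\nu(X_s)\cdot dW_s .
$$

The solution is built from one collision to the next, up to the first time $\tau_*$ at which a contact is tangential or collisions accumulate. Lemma 3.3 will recover the fact that $\tau_*=\infty$ almost surely.

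Let $N_t$ be the number of collisions in $[0,t]$. Reflections preserve $|V|$ and $Q$, so Itô's formula gives

$$
dY_t=U_t\,dt,\qquad dU_t=\big(\nu(X_t)\cdot b(Z_t)-Q_t\big)dt+dB_t+2|U_{t-}|\,dN_t,\tag{2.1}
$$

$$
dQ_t=q_t\,dt-2D^2\rho(X_t)V_t\cdot dW_t,\qquad |q_t|\le C\langle V_t\rangle^3.\tag{2.2}
$$

The drift of $\langle V\rangle$ is at most $C\langle V\rangle$, and its quadratic variation is at most $t$. Let $\zeta_R=\inf\{t<\tau_*:|V_t|\ge R\}$. Gronwall's lemma and the exponential martingale inequality give, for large $R$,

$$
\mathbb P(\zeta_R\le T)\le e^{-cR^2}.\tag{2.3}
$$

An *algorithm of cost $n$* evaluates $W$ at a sequence of times, then stops and returns a point $\widehat X$. Each decision is a measurable function of the values already observed and of an independent random variable. The expected number of evaluations must be at most $n$. We set

$$
e_n=\inf\mathbb E|X_T-\widehat X|,
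$$

where the infimum runs over all such algorithms.

The *Euler scheme* $Z^n=(X^n,V^n)$ uses the grid $t_i=iT/n$. On $[t_i,t_{i+1})$ the particle moves under the constant force

$$
b(Z^n_{t_i})+\frac nT\,(W_{t_{i+1}}-W_{t_i})
$$

and is specularly reflected. Its position is frozen at its first tangential contact or at its $n$-th collision, if either occurs.

### 2.2 Main results

Our bounds have matching exponents under the following condition, which holds for balls and ellipsoids.

**Hypothesis 2.1.** All principal curvatures of $\partial D$ are positive. That is, $Q(x,v)>0$ for every $x\in\partial D$ and every nonzero $v\perp\nu(x)$.

Throughout the paper, $\gamma=2/3$ if Hypothesis 2.1 holds and $\gamma=4/5$ otherwise.

**Theorem 2.2.** *For all large $n$,*

$$
\exp(-CL_n^{\gamma})\le e_n\le\exp(-cL_n^{2/3}).
$$

*In particular, $e_n(\log n)^a\to\infty$ for every $a>0$. Under Hypothesis 2.1, $-\log e_n\asymp(\log\log n)^{2/3}$.*

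Since $D$ is bounded, this follows from the next two theorems. They give the same conclusion for the $L^p$ error, for each $1\le p<\infty$.

**Theorem 2.3.** *For all large $n$, every algorithm of cost $n$ satisfies*

$$
\mathbb P\Big(|X_T-\widehat X|\ge e^{-CL_n^\gamma}\Big)\ge e^{-CL_n^\gamma}.
$$

**Theorem 2.4.** *For all large $n$,*

$$
\mathbb P\Big(\sup_{t\le T}|X_t-X^n_t|>e^{-\frac12\sqrt{\log n}}\Big)\le e^{-cL_n^{2/3}}.
$$

The exponents come from the tail of the number of collisions.

**Theorem 2.5.** *For all large $k$,*

$$
\exp(-Ck^\gamma)\le\mathbb P(N_T\ge k)\le\exp(-ck^{2/3}).
$$

**Remark 2.6.** Two informal observations explain these results.

(i) Two nearby particles driven by the same noise hit the wall with a small time lag $\ell$. The noise received during the lag is reflected for one particle and not for the other. Their velocities then differ by about $\sqrt\ell$. An error $1/n$ therefore becomes large after about $\log_2\log n$ collisions.

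(ii) A particle moving at speed $R$ along a convex wall feels a centrifugal force of order $R^2$. If its normal speed stays near $1/R$, it makes about $R^3$ collisions per unit time. Each of these two requirements has probability about $e^{-CR^2}$. This is a random version of the classical whispering gallery motion of billiards.

## 3. Proof of Theorem 2.4

The proof has two parts. We first control the number of collisions and the distance to tangential contacts. We then compare two paths across one collision, and iterate.

**Proposition 3.1.** *Almost surely $\tau_*=\infty$. For large $R$, with probability at least $1-e^{-cR^2}$,*

$$
\zeta_R>T,\qquad N_T\le CR^3,\qquad \inf_{t\le T}r_t\ge e^{-CR^3}.
$$

The second proposition is deterministic. A *path driven by* a continuous function $w$ is a solution $z=(x,v)$ of (1.1) with $W$ replaced by $w$, and with a drift bounded at time $t$ by $C(1+\sup_{s\le t}|v(s)|)$. For a unit vector $\nu$, write $\mathcal R_\nu v=v-2(v\cdot\nu)\nu$.

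**Proposition 3.2.** *Let $\Lambda$ be large and $h=\Lambda^{-6}$. Let $z,z'$ be paths driven by $w,w'$, with $\|w\|_\alpha,\|w'\|_\alpha\le\Lambda$ and with speeds at most $\Lambda$ up to a time $s\le T$. Suppose that $x(s)\in\partial D$ and that, with $\nu=\nu(x(s))$,*

$$
u:=-\nu\cdot v(s-)\ge\Lambda^{-1},\qquad |z(s-)-z'(s-)|\le\delta\le\Lambda^{-8}.
$$

*Then $z'$ has a transversal collision at a time $s'\in[s,s+2\Lambda\delta]$, and each path has exactly one contact in $[s,s'+h]$. Moreover,*

$$
\big|s'-s-\rho(x'(s))/u\big|\le\Lambda^C\delta^{1+\alpha},\qquad \sup_{[s,s']}|x'-x|\le\Lambda^C\delta,\tag{3.1}
$$

$$
v'(s')-v(s')=\mathcal R_\nu\big(w'(s')-w'(s)\big)-\big(w(s')-w(s)\big)+O(\Lambda^C\delta).\tag{3.2}
$$

### 3.1 Tools for Proposition 3.1

Put $K=R^2$. A collision is *slow* if its normal speed is at most $1/K$, and *fast* otherwise. The corresponding counts are $N^{\rm s}$ and $N^{\rm f}$.

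Let $\Phi,\kappa,\iota,c_1$ be as in Lemma A.1. Put $C_0=e^{2c_1+1}$ and

$$
\Theta_t=K^2\int_0^t\mathbf 1_{\{r_s\le C_0/K\}}\,ds .
$$

**Lemma 3.3.** *For large $R$ and every $\lambda>0$, with probability at least $1-e^{-\lambda}$,*

$$
N_t^{\rm s}+\log^+\frac1{Kr_t}\le C(1+\lambda+\Theta_t)\qquad\text{for all }t<\tau_*\wedge\zeta_R .
$$

*Consequently $\tau_*=\infty$ almost surely.*

*Proof.* Take $\chi\in C^2(\mathbb R)$ with $0\le\chi'\le1$, equal to the identity on $(-\infty,c_1]$ and constant on $[c_1+1,\infty)$. Set

$$
\Psi_t=\chi\big(\Phi(Y_t,U_t)+\log K\big).
$$

At this argument, $\chi'$ and $\chi''$ vanish unless $r_t\le C_0/K$, in which case $X_t$ is in the collar. Also $\chi''$ vanishes if $r_t\le1/K$.

Before $\zeta_R$, the drift of $U$ is bounded by $CK$. Let $a>0$. By Lemma A.1 and $Y^{-2/3}\ge r^{-2}$, the drift of $e^{-a\Psi}$ divided by $ae^{-a\Psi}$ is at most

$$
\chi'\cdot\big(-\kappa r^{-2}+CKr^{-1}+Car^{-2}\big)+C|\chi''|r^{-2}.
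$$

If $Ca\le\kappa/2$, this is at most $CK^2\mathbf 1_{\{r\le C_0/K\}}$. Itô's formula extends up to each collision, because $\Phi$ is continuous, $\partial_u\Phi$ is locally bounded, and $Y$ vanishes linearly there, so that $Y^{-2/3}$ is integrable.

The jumps of $\Psi$ are nonnegative, and they equal $\iota$ at slow collisions. Hence $\exp(-a\Psi+a\iota N^{\rm s}-C\Theta)$ is a nonnegative local supermartingale on $[0,\tau_*\wedge\zeta_R)$. For large $R$ it starts below $1$. The maximal inequality and the bound $-\Psi\ge\log^+(1/(Kr))-c_1-1$ prove the first claim.

It follows that $N^{\rm s}$ and $1/r$ are almost surely bounded on $[0,\tau_*\wedge\zeta_R\wedge T)$. By (2.1), the normal speeds at the collisions of this interval have a finite sum, so $N^{\rm f}$ is bounded too. This excludes $\tau_*\le\zeta_R\wedge T$. Let $R\to\infty$ using (2.3), and note that $T$ is arbitrary. ∎

The next proof passes from a uniform first moment bound to an exponential bound, as in Khasminskii's lemma [11].

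**Lemma 3.4.** *Let $A=N^{\rm f}+\Theta$. For large $R$, $\mathbb P(A_{T\wedge\zeta_R}>CR^3)\le e^{-R^2}$.*

*Proof.* Let $S\le\zeta_R$ be a finite stopping time and $\bar S=(S+R^{-2})\wedge\zeta_R$. By (2.2) and Doob's inequality, there is $C_1$ such that

$$
\mathbb P\Big(\sup_{[S,\bar S]}|Q_t-Q_S|\ge C_1R\ \Big|\ \mathcal F_S\Big)\le\frac14 .
$$

Let $S'$ be the minimum of $\bar S$ and of the first time at which $|Q_t-Q_S|\ge C_1R$ or $A_t-A_S\ge C_2R$. Write $\mathbb E_S=\mathbb E[\,\cdot\mid\mathcal F_S]$. We claim that

$$
\mathbb E_S[A_{S'}-A_S]\le C_3R,\tag{3.3}
$$

with $C_3$ independent of $C_2$.

The particle travels at most $1/R$ during $[S,S']$. If $Y_S>r_0/2$, then $A$ is constant on this interval. Otherwise the particle stays in the collar. With $g=Q_S$, we then have between collisions

$$
dU=(-g+\beta)\,dt+dB,\qquad |g|\le CK,\quad|\beta|\le CR .
$$

*Case $g\ge0$.* Put $\omega=(U^2+2gY+K^{-2})^{1/2}$ and $\xi=U/\omega\in(-1,1)$. The process $\omega$ is continuous, and

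$$
d\omega=\Big(\frac{1-\xi^2}{2\omega}+\xi\beta\Big)dt+\xi\,dB .
$$

The drift of $1-e^{-R\omega}$ is therefore at least $Re^{-R\omega}(1-\xi^2)/(2\omega)-CR^2$. We take expectations, and use $S'-S\le R^{-2}$ and $(1-e^{-R\omega})/\omega\le R$. This gives

$$
\mathbb E_S\int_S^{S'}\frac{1-\xi^2}{\omega}\,dt\le\frac CR.\tag{3.4}
$$

If $r\le C_0/K$, then $\omega\le C/K$ and $1-\xi^2\ge(K\omega)^{-2}\ge c$. So (3.4) gives $\mathbb E_S[\Theta_{S'}-\Theta_S]\le CR$.

As a function of $(y,u)$, the quantity $\xi$ satisfies

$$
(u\partial_y-g\partial_u)\xi=-\frac g\omega,\qquad \partial_u\xi=\frac{1-\xi^2}\omega,\qquad\partial_u^2\xi=-\frac{3\xi(1-\xi^2)}{\omega^2}.
$$

Since $1/\omega\le K$, the drift of $\xi-\xi^3/3$ is bounded in absolute value by $CK(1-\xi^2)/\omega$. This process is bounded, its jumps are nonnegative, and they exceed $1$ at fast collisions. By (3.4), $\mathbb E_S[N^{\rm f}_{S'}-N^{\rm f}_S]\le CR$.

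*Case $g<0$.* Define $\psi$ by $\psi(0)=0$ and

$$
\psi'(u)=\frac{2+Ku(1+K^2u^2)^{-1/2}}{1+R^2u^2}.
$$

Then $|\psi|\le C/R$, $0<\psi'\le3$ and $\psi''\ge cK\mathbf 1_{\{|u|\le C_0/K\}}-3R$. The drift of $\psi(U)$ is thus at least $cK\mathbf 1_{\{r\le C_0/K\}}-CR$. Its jumps are nonnegative, and at least $1/K$ at fast collisions. Taking expectations gives $cK^{-1}\mathbb E_S[A_{S'}-A_S]\le C/R$. This proves (3.3).

Choose $C_2=4C_3$. By Markov's inequality, $\mathbb P(S'=\bar S\mid\mathcal F_S)\ge1/2$. Define $S_0=0$ and $S_{i+1}=S_i'$, and let $m=\lceil8(T+2)R^2\rceil$. Comparison with a binomial variable shows that $S_m\ge T\wedge\zeta_R$ with probability at least $1-e^{-R^2}$. Finally, $A_{S_m}\le m(C_2R+1)\le CR^3$. ∎

### 3.2 Proof of Proposition 3.1

Combine (2.3), Lemma 3.4, and Lemma 3.3 with $\lambda=R^2$. ∎

Taking $R=ck^{1/3}$ gives the upper bound of Theorem 2.5.

### 3.3 Proof of Proposition 3.2

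Consider a collision-free arc of duration $t\le2h$, and suppose that the speed has not exceeded $2\Lambda$ before the arc. Along it, the velocity changes by at most $C\Lambda t+\Lambda t^\alpha$. The normal velocity $\frac d{dt}\rho(x)=\nu(x)\cdot v$ changes by at most

$$
C\Lambda^2t+\Lambda t^\alpha\le2\Lambda t^\alpha\le u/10.\tag{3.5}
$$

Just before time $s$, the path $z'$ has normal velocity $-u+O(\Lambda\delta)$, and $\rho(x'(s))\le\delta$. By (3.5), it reaches the boundary transversally at a time $s'\le s+2\Lambda\delta$. Integrating its normal velocity over $[s,s']$ gives the first estimate in (3.1). The second follows from the bound on the speeds.

After its reflection, each path has normal velocity at least $u/2$ until time $s'+h$, again by (3.5). So there is no further contact. Finally, with $\nu'=\nu(x'(s'))=\nu+O(\Lambda^C\delta)$,

$$
\begin{aligned}
v(s')&=\mathcal R_\nu v(s-)+w(s')-w(s)+O(\Lambda^C\delta),\\
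v'(s')&=\mathcal R_{\nu'}\big(v'(s-)+w'(s')-w'(s)\big)+O(\Lambda^C\delta).
\end{aligned}
$$

Subtracting gives (3.2). ∎

### 3.4 End of the proof of Theorem 2.4

Let $\Omega_R$ be the event that $\|W\|_\alpha\le R$ and that the conclusions of Proposition 3.1 hold on $[0,T+1]$. By Fernique's theorem, $\mathbb P(\Omega_R^c)\le e^{-cR^2}$. We work on $\Omega_R$, and let $k=\lceil CR^3\rceil$ bound the number of collisions.

The scheme is a path driven by the linear interpolation $W^n$ of $W$, taken constant after $T$. We have $\|W^n\|_\alpha\le3R$ and $\sup_{[0,T]}|W-W^n|\le CRn^{-\alpha}$.

Put $\Lambda=e^{R^4}$, $\delta_0=n^{-\alpha}$ and $\delta_{j+1}=\Lambda^{C_4}\delta_j^\alpha$, with $C_4$ large. Then

$$
\delta_j\le\Lambda^{2C_4}n^{-\alpha^{j+1}}.
$$

Assume that $n>k$ and $\Lambda^{10}\delta_k\le1$. Starting from $\sigma_0=0$, we construct times $\sigma_j$ with three properties:

- both paths have made exactly $j$ collisions in $[0,\sigma_j]$;
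- the speed of $Z^n$ is at most $2R$ on $[0,\sigma_j]$;
- $|Z_{\sigma_j}-Z^n_{\sigma_j}|\le\delta_j$.

Suppose $\sigma_j\le T$, and let $s$ be the next contact time of either path. On $[\sigma_j,s\wedge T)$, freezing the drift at the grid points contributes at most $CRn^{-\alpha}$, as long as the speed stays below $2R$. This includes the first, incomplete step, which contributes at most $CR/n$. Gronwall's lemma gives

$$
|Z-Z^n|\le\Lambda\delta_j\le\Lambda^{-9}
$$

on this interval, and this in turn preserves the bound on the speed.

If $s\le T$, then $Y_s\le\Lambda^{-9}$, so $|U_{s-}|\ge e^{-CR^3}-\Lambda^{-3}\ge2/\Lambda$. Proposition 3.2 therefore applies, whichever path touches the boundary first. Its time $s'$ serves as $\sigma_{j+1}$.

Each step uses one collision of $Z$, so there are at most $k$ steps. Hence the scheme is not frozen before $T$, and

$$
\sup_{t\le T}|X_t-X_t^n|\le\Lambda\delta_k.\tag{3.6}
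$$

Take $R=cL_n^{1/3}$, with $c$ so small that $\alpha^{k+1}\ge(\log n)^{-1/2}$. Then $\Lambda^{10}\delta_k\le e^{-\frac12\sqrt{\log n}}$ for large $n$, and the theorem follows. ∎

**Remark 3.5.** Almost every sample lies in some $\Omega_R$. Fix this $R$ and let $n\to\infty$ in the proof above. Almost surely, the scheme is eventually not frozen before $T$, and $X^n\to X$ uniformly at a polynomial rate with a random exponent. Also $V^n_T\to V_T$ if $X_T\in D$.

## 4. Proof of Theorems 2.3 and 2.5

We proceed in three stages. We bring the particle close to the wall with a large, almost tangential velocity. We keep it there for many collisions. We then show that these collisions amplify a perturbation of the noise that the algorithm is unlikely to observe.

Let $x_*$ be a point of $\overline D$ farthest from the origin. All principal curvatures are positive at $x_*$. With $r_1<r_0$ small, define $\mu$ and $\mathcal O$ as follows:

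- under Hypothesis 2.1, $\mu=R^{-1}$ and $\mathcal O=\{x\in\overline D:\rho(x)<r_1\}$;
- otherwise, $\mu=R^{-3/2}$ and $\mathcal O=\{x\in\overline D:|x-x_*|<r_1\}$.

In both cases $R^4\mu=R^{2/\gamma}$, and

$$
Q(x,v)\ge c\big(|v|^2-(\nu(x)\cdot v)^2\big),\qquad x\in\mathcal O.\tag{4.1}
$$

Let $\mathcal S$ be the open set of $(x,v)\in D\times\mathbb R^d$ such that

$$
|x-x_*|<\frac1R,\qquad R<|v|<2R,\qquad|\nu(x)\cdot v|<\frac\mu4,\qquad|2Q(x,v)\rho(x)-\mu^2|<\frac{\mu^2}8 .
$$

In normal coordinates, its volume is seen to satisfy $|\mathcal S|\ge c\mu^3R^{-2}$. In the following propositions $R$ is large.

**Proposition 4.1.** *For every $t\in[T/2,T]$, $\mathbb P(Z_t\in\mathcal S)\ge e^{-CR^2}$.*

**Proposition 4.2.** *There is a deterministic time $t_*\in[c/R,T/2]$ such that, from every starting point in $\mathcal S$, the following hold together with probability at least $e^{-CR^2}$:*

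1. *on $[0,t_*]$, $X\in\mathcal O$, $|V|\le3R$ and $\mu^2/2\le U^2+2QY\le3\mu^2/2$;*
2. *every subinterval of $[0,t_*]$ of length $C\mu R^{-2}$ contains a collision;*
3. *$cR^{2/\gamma}\le N_{t_*}\le CR^{2/\gamma}$.*

Put $T_1=T-t_*$. Let $\mathcal G$ be the event that $Z_{T_1}\in\mathcal S$ and that properties 1–3 hold on $[T_1,T]$. By the Markov property,

$$
\mathbb P(\mathcal G)\ge e^{-CR^2}.\tag{4.2}
$$

Let $\mathcal G_k\subset\mathcal G$ be the event that there are exactly $k$ collisions in $[T_1,T]$. By the pigeonhole principle, we can fix $k\asymp R^{2/\gamma}$ and $\Lambda=e^{C_5R^2}$ with $\mathbb P(\mathcal G_k)\ge\Lambda^{-1/2}$.

**Proposition 4.3.** *There is a constant $p\ge8$ with the following property. Put $\varepsilon=\Lambda^{-p2^k}$. Let $I\subset[T_1,T_1+1/\Lambda]$ be an interval of length at least $\sqrt\varepsilon$, and let $\phi$ be the symmetric tent function supported on $I$ with integral one. Let $Z'$ solve (1.1) with the noise*

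$$
W'=W+\varepsilon\,\phi\,\nu(x_*).
$$

*Then*

$$
\mathbb P\big(|X'_T-X_T|\ge2\Lambda^{-p-23}\big)\ge\tfrac12\Lambda^{-1/2}.
$$

The Cameron–Martin norm of the perturbation is

$$
4\varepsilon|I|^{-3/2}\le4\varepsilon^{1/4}.\tag{4.3}
$$

In particular, $W'$ and $W$ have equivalent laws, so $Z'$ is almost surely defined for all times.

### 4.1 Proof of Proposition 4.1

In Steps 1–3 we take $b=0$, and write $\mathbb P^0_z$ for the law of the process started at $z$. For $z=(x,v)$, put $\check z=(x,-v)$.

**Step 1: time reversal.** Fix a force $F$ on $[0,t]$ that is piecewise constant in time. Consider the initial points whose trajectory ends in $D$ after fewer than $n$ contacts, all transversal.

The map sending such a point to its final state, with the velocity reversed, preserves Lebesgue measure. This is Liouville's theorem for billiards: free motion preserves volume, and reflection preserves the boundary flux $|v\cdot\nu|\,dS\,dv\,dt$. The inverse is the corresponding map for the force $F(t-\cdot)$.

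The force in the Euler scheme on $[0,t]$ has the same law as its time reversal. We apply the preceding paragraph to the scheme and let $n\to\infty$, using Remark 3.5. For $f,g\in C_c(D\times\mathbb R^d)$ this gives

$$
\int g(z)\,\mathbb E_z^0f(\check Z_t)\,dz=\int f(z)\,\mathbb E^0_zg(\check Z_t)\,dz.\tag{4.4}
$$

**Step 2: slowing down.** Let $s_1\le T/8$ be a small constant and

$$
\mathcal K=\{(x,v)\in D\times\mathbb R^d:\rho(x)>s_1/2,\ |v|<14\}.
$$

We claim that

$$
\mathbb P_z^0(Z_t\in\mathcal K)\ge e^{-CR^2}\qquad\text{for }|v|\le2R,\ t\in[T/4,T].\tag{4.5}
$$

On $[0,t-s_1]$, add the drift $-MV/\langle V\rangle$ with $M=100R/T$. The drift of $e^{\langle V\rangle}$ is then at most $-\frac M4e^{\langle V\rangle}+\frac M2e^{\sqrt2}$. Its expectation at time $t-s_1$ is therefore at most $10$. So $\langle V_{t-s_1}\rangle\le3$ with probability at least $1/2$.

On $[t-s_1,t]$, add the drift $(10/s_1)\nu(X)$. If $s_1$ is small, then with conditional probability at least $1/2$ the martingale parts of $\langle V\rangle$ and $U$ change by at most $1/2$. On these two events the speed stays below $14$. Moreover $Y_t\ge s_1$, as the following two cases show.

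- If $Y_{t-s_1}>r_0/2$, then $Y_t\ge r_0/2-14s_1\ge s_1$.
- Otherwise the particle stays in the collar, and (2.1) gives $U_{t-s_1+s}\ge-4+10s/s_1$. Integrating gives $Y_t\ge s_1$.

With the added drift, $Z_t\in\mathcal K$ has probability at least $1/4$. Lemma A.2 gives (4.5).

**Step 3: a lower bound on $\mathcal K$.** Without the wall, $Z_{T/4}$ has a positive continuous Gaussian density. Given $Z_{T/4}=z$, the position is the sum of a cubic curve depending continuously on $z$ and a centred Gaussian bridge whose law does not depend on $z$. The support of this bridge contains every smooth curve that vanishes, together with its derivative, at both ends.

As $D$ is connected, the conditional probability of staying in $D$ is positive. It is lower semicontinuous in $z$, hence bounded below on the compact set $\overline{\mathcal K}$. So the law of the reflected process at time $T/4$ dominates $c\,dz$ on $\mathcal K$.

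Both $\mathcal K$ and $\mathcal S$ are invariant under $z\mapsto\check z$. By (4.4) and (4.5),

$$
\mathbb P^0_{z_0}(Z_t\in\mathcal S)\ge c\int_{\mathcal K}\mathbb P_z^0(Z_{t-T/4}\in\mathcal S)\,dz=c\int_{\mathcal S}\mathbb P_z^0(Z_{t-T/4}\in\mathcal K)\,dz\ge e^{-CR^2}.
$$

**Step 4: restoring the drift.** By (2.3), the same bound holds for $\{Z_t\in\mathcal S,\ \zeta_{C'R}>t\}$ if $C'$ is large. Apply Lemma A.2 to (1.1), with the added drift $-b(Z_s)\mathbf 1_{\{s<\zeta_{C'R}\}}$. This drift is bounded by $CR$, and the proposition follows. ∎

### 4.2 Proof of Proposition 4.2

Let $\theta\le T$ be a small constant. Until $\theta$ is fixed below, the constants $c,C$ do not depend on it. We use $m=\lfloor R^2/2\rfloor$ consecutive time blocks of length $\lambda=\theta\mu^2$, and set $t_*=m\lambda$. Define

$$
H=\mu^{-2}(U^2+2QY)-1 .
$$

This process is continuous, and $|H_0|<1/4$. We stop all processes when they first leave

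$$
\{X\in\mathcal O,\ R/4<|V|<3R,\ |H|<1/2\}.
$$

Until then, (4.1) gives $|U|\le2\mu$, $Q\asymp R^2$ and $Y\le C\mu^2R^{-2}$.

The exit cannot be caused by $X$ leaving $\mathcal O$. Under Hypothesis 2.1, this follows from the bound on $Y$. Otherwise, $|X-x_*|\le1/R+3Rt_*\le1/R+2\theta<r_1$.

By (2.1) and (2.2),

$$
dH=\mu^{-2}(1+2U\,\nu\cdot b+2Yq)\,dt+dM,\qquad dM=\mu^{-2}\big(2U\nu-4YD^2\rho\,V\big)\cdot dW .
$$

Since $\mu R\le1$, the drift is bounded by $C\mu^{-2}$. Since $D^2\rho\,V\perp\nu$, the density of the quadratic variation of $M$ lies between $4\mu^{-4}U^2$ and $C\mu^{-2}$.

**One block.** Suppose that a block starts with $|H|\le1/4$ and $R/2\le|V|\le5R/2$. We condition on the past and measure increments from the start of the block. Let $F$ be the event that, throughout the block, the increments of the stopped processes $M$, $B$ and $|V|$ are bounded by $1/8$, $\mu$ and $\mu$ respectively.

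The drift of $|V|$ contributes at most $CR\lambda\le C\theta\mu$. Doob's inequality therefore gives $\mathbb P(F^c)\le C\theta$. The drift of $H$ contributes at most $C\theta$. So for small $\theta$ there is no exit on $F$, and $\mathbb P(F)\ge1/2$.

The process $YU$ is continuous, and

$$
d(YU)=\Big(\tfrac32U^2-\tfrac12\mu^2(1+H)+Y\,\nu\cdot b\Big)dt+Y\,dB .
$$

Integrate over the stopped block and take expectations. For $R$ large, depending on $\theta$,

$$
\tfrac32\,\mathbb E\int U^2\,dt\ge\tfrac18\mu^2\lambda-C\mu^3R^{-2}-C\lambda\mu^2R^{-1}\ge\tfrac1{16}\mu^2\lambda,
$$

because $\mu R^2\to\infty$.

The increment $\Delta M$ over the block is thus centred, with $\mathbb E(\Delta M)^2\ge\theta/6$ and $\mathbb E(\Delta M)^4\le C\theta^2$. Hölder's inequality gives $\mathbb E(\Delta M)^\pm=\frac12\mathbb E|\Delta M|\ge c\sqrt\theta$. By the Paley–Zygmund inequality, for either sign,

$$
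\mathbb P\big(\pm\Delta M\ge c_2\sqrt\theta\big)\ge c_2,
$$

with $c_2$ independent of $\theta$.

Now fix $\theta$ such that $C\theta<\min(c_2/2,\ c_2\sqrt\theta,\ 1/8)$. Choose the sign opposite to that of $H$ at the start of the block, and either sign if $H=0$. With probability at least $c_2/2$, the event $F$ occurs and $\Delta M$ outweighs the drift in this direction. The block then ends with $|H|\le1/4$.

**All blocks.** Each successful block changes the speed by at most $\mu$, and $m\mu\le R/2$. The one-block estimate can therefore be iterated. All blocks succeed with probability at least $(c_2/2)^m\ge e^{-CR^2}$, and property 1 then holds.

On this event, the normal speed at each collision lies in $[\mu/2,2\mu]$. Also $|B_t-B_s|\le4\mu+2\mu(t-s)/\lambda$, where $\mu/\lambda=o(R^2)$. By (2.1), for $s<t\le t_*$,

$$
cR^2(t-s)-8\mu\le2\int_{(s,t]}|U_-|\,dN\le CR^2(t-s)+8\mu .
$$

Properties 2 and 3 follow, since $R^2t_*/\mu\asymp R^4\mu$. ∎

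### 4.3 Proof of Proposition 4.3

Write $\Delta Z=(\Delta X,\Delta V)=Z'-Z$ and $h=\Lambda^{-6}$. Every fixed power of $R$ is negligible compared with $\Lambda$.

Set $\sigma_0=T_1+1/\Lambda$. After this time, $W$ and $W'$ have the same increments. Let $s_j$ be the first time after $\sigma_{j-1}$ at which either particle touches the boundary. Let $\sigma_j$ be the first time by which both have touched it in $[s_j,\infty)$.

Denote by $\nu_j$ the normal at the contact point at time $s_j$, and by $u_j$ the normal speed of that particle. In case of a tie, use $Z$. Let $\ell_j$ be the value of $\rho$ at the other particle, divided by $u_j$. These variables are $\mathcal F_{s_j}$-measurable. So, on $\{s_j<\infty,\ \ell_j>0\}$,

$$
G_j=\ell_j^{-1/2}\,\nu_j\cdot(W_{s_j+\ell_j}-W_{s_j})
$$

is conditionally standard Gaussian. Define also

$$
\Gamma=Y_{T-h}+\nu(X_{T-h})\cdot\int_{T-h}^T(V_{T-h}+W_t-W_{T-h})\,dt .
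$$

When $X_{T-h}$ is in the collar, $\Gamma$ is Gaussian with variance $h^3/3$ given $\mathcal F_{T-h}$.

**Step 1: exceptional events.** We remove from $\mathcal G_k$ the following events:

- $\|W\|_\alpha>\Lambda/2$ or $\zeta_\Lambda\le T$;
- for some $j\le k$, $G_j$ is defined and $|G_j|\notin[\Lambda^{-1},\Lambda]$;
- $|\Gamma|\le\Lambda h^2$.

The probability removed is at most $(2k+2)/\Lambda$. What remains has probability at least $\frac12\Lambda^{-1/2}$. The rest of the argument is deterministic on this event.

**Step 2: the initial difference.** Put $a_0=\varepsilon$ and $\nu_0=\nu(x_*)$. From $T_1$ until the first contact, Gronwall's lemma gives

$$
|\Delta X|+|\Delta V-\varepsilon\phi\nu_0|\le C\varepsilon .
$$

As $Y_{T_1}\ge c\mu^2R^{-2}$, there is no contact in $[T_1,\sigma_0]$. By property 2, $s_1-T_1\le CR^{-2}$. Hence

$$
|\Delta Z_{s_1-}|\le Ca_0,\qquad\Delta X_{s_1}=a_0\big(\nu_0+O(1/R)\big).\tag{4.6}
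$$

**Step 3: the induction hypothesis.** For $1\le j\le k$ we prove the following.

(a) We have $\sigma_j\le T-h^2/2$. The path $Z$ has exactly $j$ collisions in $[T_1,\sigma_j]$, and neither path has a contact in $(\sigma_j,\sigma_j+h]$.

(b) There is a real number $a_j$ such that

$$
\Lambda^{-5}\le\frac{|a_j|}{|a_{j-1}|^{1/2}}\le\Lambda^5,\qquad|\Delta X_{\sigma_j}|+|\Delta V_{\sigma_j}-a_j\nu_j|\le|a_j|^{21/20}.
$$

Assume these statements up to some index $j$ with $0\le j\le k$. Iterating (b) gives

$$
\Lambda^{-10-p2^{k-j}}\le|a_j|\le\Lambda^{10-p2^{k-j}}\le\Lambda^{10-p}.\tag{4.7}
$$

By choosing $p$ large, we make $|a_j|$ smaller than any prescribed power of $1/\Lambda$, uniformly in $j$.

Let $j\ge1$, $t\in[\sigma_j,s_{j+1}\wedge T]$ and $\tau=t-\sigma_j$. Property 2 gives $\tau\le CR^{-2}$. Before $t$ both particles move freely with the same noise. So $|\Delta Z|\le C|a_j|$ on $[\sigma_j,t)$, and

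$$
\Delta X_t=a_j\tau\nu_j+O\big(|a_j|\tau^2+|a_j|^{21/20}\big).
$$

In particular,

$$
\Delta X_t=a_j\tau\big(\nu_j+O(1/R)\big)\qquad\text{if }\tau\ge h^2/2.\tag{4.8}
$$

**Step 4: the next collision.** Suppose that $s=s_{j+1}\le T$. This is always so when $j<k$. Then $Y_s\le C|a_j|$.

We first show that $s<T-h^2$. Otherwise $Z$ has no collision in $[T-h,s)$, by (a) when $j\ge1$ and by the definition of $s_1$ when $j=0$. Taylor's formula for $\rho$ then gives

$$
|\Gamma|\le Y_s+CR^2h^2\le\Lambda h^2,
$$

which was excluded.

Property 1 and $Y_s\le C|a_j|$ give $\mu/2\le|U_{s-}|\le2\mu$. Hence $\mu/4\le u_{j+1}\le1$, and Proposition 3.2 applies with $\delta=C|a_j|$. This proves (a) for $j+1$.

By property 2 and the bound on the speed, $\nu_{j+1}=\nu_j+O(1/R)$. By Taylor's formula,

$$
u_{j+1}\ell_{j+1}=|\nu_{j+1}\cdot\Delta X_s|+O(a_j^2).
$$

We use (4.6) if $j=0$, and (4.8) with $\tau\ge h$ otherwise. In both cases,

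$$
\Lambda^{-7}|a_j|\le\ell_{j+1}\le\Lambda|a_j|.\tag{4.9}
$$

As the two noises have the same increments, (3.2) becomes

$$
\Delta V_{\sigma_{j+1}}=\pm2\big[\nu_{j+1}\cdot(W_{\sigma_{j+1}}-W_s)\big]\nu_{j+1}+O(\Lambda^C|a_j|).
$$

By (3.1), replacing $\sigma_{j+1}$ by $s+\ell_{j+1}$ in the bracket costs at most $\Lambda^C|a_j|^{\alpha(1+\alpha)}$. Set $a_{j+1}=\pm2G_{j+1}\sqrt{\ell_{j+1}}$, with the same sign.

For $j<k$, the first part of (b) follows from (4.9) and Step 1. The second part follows from (4.7) for large $p$, because

$$
\alpha(1+\alpha)=0.56>0.525=\tfrac12\cdot\tfrac{21}{20}.
$$

This completes the induction.

**Step 5: the final time.** If $s_{k+1}\le T$, Step 4 would give a $(k+1)$-th collision of $Z$ in $[T_1,T]$. This is impossible on $\mathcal G_k$. So (4.8) applies with $j=k$ and $t=T$. With (4.7), it gives

$$
|\Delta X_T|\ge\tfrac14h^2|a_k|\ge2\Lambda^{-p-23}.\qquad∎
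$$

### 4.4 End of the proofs of Theorems 2.3 and 2.5

The lower bound of Theorem 2.5 follows from (4.2) and property 3, by choosing $R$ so that $cR^{2/\gamma}$ is the required number of collisions.

For Theorem 2.3, fix an algorithm of cost $n$. Take $R=CL_n^{\gamma/2}$, with $C$ so large that $2^k\ge\log n$. Divide $[T_1,T_1+1/\Lambda]$ into $\lceil n\Lambda\rceil$ equal intervals. Their length is at least $1/(2n\Lambda^2)\ge\sqrt\varepsilon$.

The expected number of evaluations is at most $n$. So for one of these intervals, say $I$, the algorithm evaluates $W$ in the interior of $I$ with probability at most $1/\Lambda$. Define $W'$ from this interval as in Proposition 4.3.

We now compare two noises that produce the same observations, a standard device for lower bounds; see [4, 10, 14]. Run the algorithm on $W$ and on $W'$ with the same auxiliary randomness. The outputs $\widehat X$ and $\widehat X'$ agree except with probability at most $1/\Lambda$. With $\eta=\Lambda^{-p-23}$, Proposition 4.3 and the triangle inequality give

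$$
\mathbb P(|X_T-\widehat X|\ge\eta)+\mathbb P(|X_T'-\widehat X'|\ge\eta)\ge\tfrac12\Lambda^{-1/2}-\Lambda^{-1}.
$$

By (4.3) and Pinsker's inequality, the laws of $W$ and $W'$ are within $2\varepsilon^{1/4}\le1/\Lambda$ in total variation. The two probabilities on the left therefore differ by at most $1/\Lambda$. Hence

$$
\mathbb P(|X_T-\widehat X|\ge\eta)\ge\Lambda^{-1}.
$$

Since $\log\Lambda\le CL_n^\gamma$, Theorem 2.3 follows. ∎

## 5. Conclusion

In every bounded $C^3$ domain of dimension at least two, no algorithm based on values of the Brownian motion approximates specularly reflected Langevin dynamics in mean at a rate that is a power of $1/\log n$. In positively curved domains the optimal error is $\exp(-\Theta((\log\log n)^{2/3}))$, and the Euler scheme attains this order. The error comes from rare trajectories with many collisions, which is why it coexists with the almost sure polynomial convergence of Remark 3.5.

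Two questions are not settled here. Without Hypothesis 2.1, a gap remains between the exponents $2/3$ and $4/5$. Also, the lower bound does not cover algorithms that observe time integrals of $W$ in addition to its values.

## Appendix A. Tools

### A.1 A Lyapunov function near tangential contacts

The variable $u/y^{1/3}$ is the usual similarity variable for Kolmogorov's operator; see for instance [9]. The positivity of $\iota$ below is an analytic form of a consequence of McKean's formula [13]: the logarithm of the speed at successive zeros of integrated Brownian motion has positive drift.

**Lemma A.1.** *Write $r=y^{1/3}+|u|$. There are $\kappa,\iota,c_1>0$ and a continuous function $\Phi$ on $([0,\infty)\times\mathbb R)\setminus\{(0,0)\}$, smooth for $y>0$, such that*

$$
|\Phi-\log r|\le c_1,\qquad|\partial_u\Phi|\le C/r,\qquad u\,\partial_y\Phi+\tfrac12\partial_u^2\Phi=\kappa y^{-2/3},
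$$

*and $\Phi(0,u)-\Phi(0,-u)=\iota$ for every $u>0$.*

*Proof.* For $f$ of polynomial growth, define

$$
\mathcal Tf(w)=\int_w^\infty e^{-\frac29(s^3-w^3)}f(s)\,ds=\int_0^\infty e^{-\frac23t(w+t/2)^2-t^3/18}f(w+t)\,dt .
$$

The last exponent is at most $-ct(w^2+t^2)$, so $\mathcal T1\le C/(1+w^2)$.

Let $g_0=\mathcal T(s\mapsto\frac23s)$ and $g=g_0-2\kappa\,\mathcal T1$. Then $\frac12g'-\frac13w^2g+\frac13w=\kappa$. The differential equation of the lemma therefore holds for

$$
\Phi(y,u)=\tfrac13\log y+\int_0^{uy^{-1/3}}g(w)\,dw .
$$

Put $g_1(w)=w/(1+w^2)$. Integration by parts gives $g_0=g_1+\mathcal T(\frac23g_1+g_1')$. Hence $|g-g_1|\le C/(1+w^2)$, and

$$
\Phi(y,u)=\tfrac12\log(y^{2/3}+u^2)+\int_0^{uy^{-1/3}}(g-g_1)(w)\,dw .
$$

This proves the two bounds and the continuity up to $y=0$. It also shows that $\iota=\lim_{A\to\infty}\int_{-A}^Ag$.

In the integral defining $g_0$, write $w+t=(w+t/2)+t/2$. For each $t>0$,

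$$
\int_{-A}^A(w+t/2)\,e^{-\frac23t(w+t/2)^2}\,dw\ge0 .
$$

For $A\ge1$, the term $t/2$ contributes at least a positive constant to $\int_{-A}^Ag_0$. So $\iota\ge c-C\kappa$, which is positive for small $\kappa$. ∎

### A.2 The cost of adding a drift

**Lemma A.2.** *Suppose that an event in $\mathcal F_T$ has probability at least $a$ after a progressively measurable drift bounded by $M$ is added to $W$ by Girsanov's theorem. Then its original probability is at least $a^2e^{-M^2T}$.*

*Proof.* The Girsanov density has second moment at most $e^{M^2T}$. Apply the Cauchy–Schwarz inequality. ∎

## References

[1] I. Karatzas and S. E. Shreve. *Brownian Motion and Stochastic Calculus*, 2nd edn. Springer, 1991. (General reference for the stochastic calculus used above.)

[2] M. Bossy and J.-F. Jabir. Lagrangian stochastic models with specular boundary condition. *J. Funct. Anal.* 268 (2015).

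[3] M. Bossy, J.-F. Jabir and R. Maftei. Convergence rate analysis of time discretization scheme for confined Lagrangian processes. Preprint hal-01656716 (2017).

[4] J. M. C. Clark and R. J. Cameron. The maximum rate of convergence of discrete approximations for stochastic differential equations. In *Stochastic Differential Systems*, Lecture Notes in Control and Information Sciences 25, Springer, 1980.

[5] M. Gerencsér, A. Jentzen and D. Salimova. On stochastic differential equations with arbitrarily slow convergence rates for strong approximation in two space dimensions. arXiv:1702.03229.

[6] M. B. Giles. Multilevel Monte Carlo path simulation. *Oper. Res.* 56 (2008), 607–617.

[7] M. Hairer, M. Hutzenthaler and A. Jentzen. Loss of regularity for Kolmogorov equations. *Ann. Probab.* 43 (2015), 468–527.

[8] M. Hefter and A. Jentzen. On arbitrarily slow convergence rates for strong numerical approximations of Cox–Ingersoll–Ross processes and squared Bessel processes. arXiv:1702.08761.

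[9] H. J. Hwang, J. Jang and J. J. L. Velázquez. Nonuniqueness for the kinetic Fokker–Planck equation with inelastic boundary conditions. arXiv:1509.03366.

[10] A. Jentzen, T. Müller-Gronbach and L. Yaroslavtseva. On stochastic differential equations with arbitrary slow convergence rates for strong approximation. arXiv:1506.02828.

[11] R. Z. Khasminskii. On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* 4 (1959), 309–318.

[12] B. Leimkuhler, A. Sharma and M. V. Tretyakov. Numerical integrators for confined Langevin dynamics. arXiv:2404.16584.

[13] H. P. McKean. A winding problem for a resonator driven by a white noise. *J. Math. Kyoto Univ.* 2 (1963), 227–235.

[14] L. Yaroslavtseva. On non-polynomial lower error bounds for adaptive strong approximation of SDEs. arXiv:1609.08073.

[15] *On scalar autonomous stochastic differential equations with arbitrarily slow convergence rates for adaptive strong approximation.* Preprint, arXiv:2612.25913 (2026).
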